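\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\oJ}{\overline{J}}

\begin{document}
\title[Short proofs for rank two partial Nahm sums]{Short Proofs of the Wang--Zeng Identities for Rank Two Partial Nahm Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zeng found fourteen families of modular partial Nahm sums of rank two and proved product formulas for thirteen of them. Shi and Wang settled the last one. We give short proofs for all fourteen families. Each double sum is reduced in a few lines to a theta series or to a classical single sum, by means of the $q$-binomial theorem, the triple product identity and two factorizations of $(z;q)_\infty$. The Bailey pairs, Hecke-type series and computer-verified theta function identities of the earlier proofs are not needed.
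\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
Let $q=e^{2\pi i\tau}$ with $\mathrm{Im}\,\tau>0$. For $n\in\mathbb{Z}_{\ge0}\cup\{\infty\}$ we write
\[
(a;q)_n:=\prod_{0\le j<n}(1-aq^j),\qquad (a_1,\dots,a_r;q)_n:=(a_1;q)_n\cdots(a_r;q)_n.
\]
The letters $\epsilon,\delta,\lambda$ always denote $0$ or $1$, and congruences are modulo $2$ unless a modulus is shown. The summation index $k$ runs over $\mathbb{Z}$, and all other summation indices run over $\mathbb{Z}_{\ge0}$.

The Rogers--Ramanujan identities \cite{Rogers} state that
\begin{align}\label{RR}
G_\epsilon(q):=\sum_{n}\frac{q^{n^2+\epsilon n}}{(q;q)_n}=\frac{1}{(q^{1+\epsilon},q^{4-\epsilon};q^5)_\infty}.
\end{align}
Thus $G_\epsilon(q)$ is modular up to a power of $q$. Nahm's problem asks which multiple series of the same shape have this property. Zagier \cite{Zagier} answered the question in rank one and listed candidates in rank two, which were studied further by Vlasenko and Zwegers \cite{VZ} and Wang \cite{Wang}, among others.

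Wang and Zeng \cite{WZ} posed the same question for \emph{partial Nahm sums}, in which the indices are confined to a coset of a sublattice. Their rank two sums are
\begin{align}\label{F-defn}
F_{uv}(d,e):=\sum_{m\equiv u,\ n\equiv v}\frac{q^{\frac12am^2+bmn+\frac12cn^2+dm+en}}{(q;q)_m(q;q)_n},\qquad u,v\in\{0,1,*\},
\end{align}
where $*$ means that the index is unrestricted. The matrix $M(a,b,c):=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ will be clear from the context. Their main result, of which the case $(0,\frac12,0)$ was a conjecture until the work of Shi and Wang \cite{SW}, is the following.

\begin{theorem}\label{thm-main}
Let $\alpha>0$ be rational, and let $(a,b,c)$ be one of
\begin{gather*}
(\tfrac\alpha2,1,0),\quad(0,\tfrac12,0),\quad(\tfrac12,\tfrac12,0),\quad(0,1,0),\quad(1,1,1),\quad(\tfrac12,\tfrac12,\tfrac12),\\
(\tfrac12,-\tfrac12,1),\quad(\tfrac34,-\tfrac12,1),\quad(1,-\tfrac12,1),\quad(1,-1,2),\\
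(\tfrac32,1,2),\quad(2,1,1),\quad(\alpha,1-\alpha,\alpha),\quad(\tfrac34,-\tfrac14,\tfrac34).
\end{gather*}
The partial Nahm sums for $M(a,b,c)$ listed in Theorems \ref{thm-010}--\ref{thm-SW} and in the theorems of Sections \ref{sec-negative}--\ref{sec-positive} equal the products given there. Hence each of them becomes modular when multiplied by a suitable rational power $q^C$.
\end{theorem}

The list contains every rank two identity with a modular product side that is given in \cite{WZ} for these families. Wang and Zeng single out the next two theorems.

\begin{theorem}[{\cite[Theorem 1.3]{WZ}}]\label{thm-010}
We have
\[
\sum_{i,j}\frac{q^{4ij+i+3j}}{(q;q)_{2i+1}(q;q)_{2j}}=\frac{(q^8;q^8)_\infty}{(q;q^2)_\infty^2(q^4;q^8)_\infty}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{WZ}}]\label{thm-last}
We have
\begin{align}
\sum_{i,j}\frac{q^{\frac32i^2-ij+\frac32j^2-\frac12i+\frac12j}}{(q;q)_{2i}(q;q)_{2j}}&=\frac{(-q^3,-q^5,q^8;q^8)_\infty}{(q;q)_\infty(q^2,q^8;q^{10})_\infty},\label{S1}\\
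\sum_{i,j}\frac{q^{\frac32i^2-ij+\frac32j^2+\frac12i+\frac32j}}{(q;q)_{2i+1}(q;q)_{2j+1}}&=\frac{(-q,-q^7,q^8;q^8)_\infty}{(q;q)_\infty(q^2,q^8;q^{10})_\infty},\label{S2}\\
\sum_{i,j}\frac{q^{\frac32i^2-ij+\frac32j^2+\frac32i+\frac12j}}{(q;q)_{2i+1}(q;q)_{2j}}&=\frac{(-q^3,-q^5,q^8;q^8)_\infty}{(q;q)_\infty(q^4,q^6;q^{10})_\infty},\label{S3}\\
\sum_{i,j}\frac{q^{\frac32i^2-ij+\frac32j^2-\frac12i+\frac52j}}{(q;q)_{2i}(q;q)_{2j+1}}&=\frac{(-q,-q^7,q^8;q^8)_\infty}{(q;q)_\infty(q^4,q^6;q^{10})_\infty}.\label{S4}
\end{align}
\end{theorem}

The family with by far the longest existing proof is the following one.

\begin{theorem}[{\cite[Conjecture 3.3]{WZ}, \cite[Theorem 1.1]{SW}}]\label{thm-SW}
We have
\[
\sum_{i,j}\frac{q^{2ij+i+(2\epsilon+1)j}}{(q;q)_{2i+\epsilon}(q;q)_{2j}}=\frac{1}{(q;q^2)_\infty^2(q^{2+2\epsilon},q^{8-2\epsilon};q^{10})_\infty}.
\]
\end{theorem}

The general method of \cite{WZ} is to write a partial sum as an average of two or four signed sums, to evaluate these separately, and to recombine the results. We shorten the proofs by working with the parity conditions directly, in three ways.

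\begin{enumerate}
\item \emph{Under a parity condition, Euler's two exponential series are proportional} (Lemma \ref{lem-exchange}). This turns Theorem \ref{thm-SW} into \eqref{RR} in one more step. The proofs in \cite{SW} use three Bailey pairs, a transformation of Lovejoy and Hecke-type series, followed either by Appell--Lerch sums and a Maple verification or by identities of Kim and Lovejoy. The same lemma gives the six identities for $(\frac12,\frac12,0)$ for which \cite{WZ} appeals to the automatic method of Frye and Garvan \cite{FG}.

\item \emph{A parity condition can often be read from the exponent of $q$.} Several identities are then the even and odd parts of one. For Theorem \ref{thm-010} we evaluate one unsigned sum instead of four signed ones. For Theorem \ref{thm-last}, one chain of equalities ending in \eqref{RR} replaces eight signed sums and two quoted identities of modulus $20$.

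\item \emph{If an alternating sum vanishes on each line $m+n=N$, the parity condition may be changed from line to line.} This removes the four Bailey pairs constructed in \cite{WZ} for $(\frac34,\frac14,\frac34)$.
\end{enumerate}

The second device is standard, and \cite{WZ} applies it to $(\frac32,1,2)$. We have not seen the first and third applied to these sums in this form. Several of the other families need only one summation by Euler's identities. There we keep the argument of \cite{WZ,Wang}, and include it so that the proof of Theorem \ref{thm-main} is complete.

Section \ref{sec-pre} states the classical results that we use. Sections \ref{sec-negative}, \ref{sec-zero} and \ref{sec-positive} treat the matrices according to the sign of the determinant, and Section \ref{sec-remarks} compares our statements with those of \cite{WZ}. Theorems \ref{thm-010}, \ref{thm-last} and \ref{thm-SW} are proved in Sections \ref{sub-010}, \ref{sub-last} and \ref{sub-SW}. These three proofs depend only on \eqref{RR} and Section \ref{sub-tools}.

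\section{Preliminaries}\label{sec-pre}
We put $t:=q^{1/2}$ and
\[
J_m:=(q^m;q^m)_\infty,\qquad \oJ_{p,m}:=(-q^p,-q^{m-p},q^m;q^m)_\infty.
\]
In each double series below, the exponent of $q$ grows at least linearly with the sum of the indices and the other factors are bounded. All rearrangements are therefore justified by absolute convergence.

\subsection{Elementary identities}\label{sub-tools}
We use the $q$-binomial theorem in its infinite and finite forms, Euler's identities, and Jacobi's triple product identity \cite[Chapters 2 and 3]{Andrews}:
\begin{gather}
\sum_n\frac{(x;q)_nz^n}{(q;q)_n}=\frac{(xz;q)_\infty}{(z;q)_\infty}\quad(|z|<1),\qquad
\sum_{m+n=N}\frac{q^{\binom n2}z^n}{(q;q)_m(q;q)_n}=\frac{(-z;q)_N}{(q;q)_N},\label{binomial}\\
\sum_n\frac{z^n}{(q;q)_n}=\frac1{(z;q)_\infty}\quad(|z|<1),\qquad
\sum_n\frac{q^{\binom n2}z^n}{(q;q)_n}=(-z;q)_\infty,\label{euler}\\
\sum_kq^{\binom k2}z^k=(-z,-q/z,q;q)_\infty.\label{jacobi}
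\end{gather}
Regrouping factors gives
\begin{gather}
(z;q)_\infty=(z,zq;q^2)_\infty,\qquad (z,-z;q)_\infty=(z^2;q^2)_\infty,\label{factor}\\
(q;q)_{2n+\epsilon}\,(q^{2n+2\epsilon+1};q^2)_\infty=(q^2;q^2)_n\,(q;q^2)_\infty.\label{complete}
\end{gather}
Expand the first identity of \eqref{factor}, and the reciprocal of the second, by \eqref{euler}. The coefficients of $z^N$ give
\begin{align}
\sum_{m+n=N}\frac{q^{m^2-m+n^2}}{(q^2;q^2)_m(q^2;q^2)_n}&=\frac{q^{\binom N2}}{(q;q)_N},\label{split}\\
\sum_{m+n=N}\frac{(-1)^n}{(q;q)_m(q;q)_n}&=\begin{cases}1/(q^2;q^2)_{N/2},&N\text{ even},\\0,&N\text{ odd}.\end{cases}\label{gauss}
\end{align}
The latter is due to Gauss. Finally, splitting $\oJ_{1,4}=\sum_kq^{2k^2-k}$ by the parity of $k$ gives
\begin{align}\label{theta}
\frac{J_2}{(q;q^2)_\infty}=J_4(-q;q^2)_\infty=\oJ_{1,4}=\theta_0+\theta_1,\qquad \theta_0:=\oJ_{6,16},\quad\theta_1:=q\oJ_{2,16}.
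\end{align}

\subsection{Single sums for the remaining families}\label{sub-single}
Write
\[
J_{p,m}:=(q^p,q^{m-p},q^m;q^m)_\infty,\qquad Q_{p,m}:=J_{p,m}\,(q^{m-2p},q^{m+2p};q^{2m})_\infty,
\]
and let $J^*_{p,m}$ be $J_{p,m}$ with $q$ replaced by $-q$. The function $q^{m/24}J_m$ is a theta series of weight $\frac12$, and so are $J_{p,m}$, $\oJ_{p,m}$ and $J^*_{p,m}$ after multiplication by $q^{(m-2p)^2/(8m)}$. Every product side below is a quotient of products of such functions of $q$ or $t$, up to a monomial. So the last sentence of Theorem \ref{thm-main} follows from the identities.

By \eqref{euler} and \eqref{jacobi}, the coefficients of $z^k$ in $(-z,-q/z;q)_\infty$ and in $(-z,-1/z;q)_\infty=(1+1/z)(-z,-q/z;q)_\infty$ give the Durfee rectangle identity and a companion:
\begin{align}\label{durfee}
\sum_{m-n=k}\frac{q^{mn}}{(q;q)_m(q;q)_n}=\frac1{J_1},\qquad
\sum_{m-n=k}\frac{q^{mn-(m+n)/2}}{(q;q)_m(q;q)_n}=\frac{t^k+t^{-k}}{J_1}.
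\end{align}

We quote Lebesgue's identity \cite[Corollary 2.7]{Andrews} and some entries of Slater's list \cite{Slater} (see also \cite{MSZ}), writing S.\,$n$ for her equation $(n)$:
\begin{align}
\sum_n\frac{q^{\binom{n+1}2}(-z;q)_n}{(q;q)_n}&=(-q;q)_\infty(-zq;q^2)_\infty,\label{lebesgue}\\
\sum_n\frac{q^{n^2+2\lambda n}(-q;q^2)_n}{(q^2;q^2)_n}&=\frac1{(q^{1+2\lambda},q^4,q^{7-2\lambda};q^8)_\infty}\qquad\text{(S.\,36, 34)},\label{GG}\\
\sum_n\frac{q^{n^2+(\epsilon+\lambda)n}}{(q;q)_{2n+\epsilon}}&=\frac{Q_{p,10}}{J_1}\qquad\text{(S.\,98, 94, 99, 96)}.\label{mod20}
\end{align}
In \eqref{mod20}, $p=2,3,1,4$ for $(\epsilon,\lambda)=(0,0),(1,0),(0,1),(1,1)$, respectively. The other entries that we need are the values in Table \ref{tab} of
\begin{align*}
U_\epsilon(g,h;q)&:=\sum_n\frac{q^{(gn^2+hn)/2}(-q;q)_n}{(q;q)_{2n+\epsilon}}=\sum_n\frac{q^{(gn^2+hn)/2}}{(q;q)_n(q;q^2)_{n+\epsilon}},\\
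V_\epsilon(g,h;q)&:=\sum_n\frac{q^{gn^2+hn}(-q;q^2)_{n+\epsilon}}{(q^2;q^2)_{2n+\epsilon}}=\sum_n\frac{q^{gn^2+hn}}{(q^4;q^4)_n(q;q^2)_{n+\epsilon}}.
\end{align*}
These values also underlie the proofs in \cite{WZ}, either directly or through \cite{Wang}.

\begin{table}[htbp]
\caption{Values from Slater's list. In the entries with $J^*$, her $q$ is replaced by $-q$. The columns headed $d$ are used in Theorem \ref{thm-three}.}\label{tab}
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$\epsilon,g,h$&$J_1U_\epsilon(g,h;q)$&S.&$d$&$\epsilon,g,h$&$J_2V_\epsilon(g,h;q)$&S.&$d$\\\hline
$0,1,1$&$(-q;q)_\infty Q_{1,7}$&81&$1/2$&$0,1,0$&$(-q;q^2)_\infty Q_{3,14}$&117&$0$\\
$1,1,1$&$(-q;q)_\infty Q_{2,7}$&80&$0$&$0,1,2$&$(-q;q^2)_\infty Q_{1,14}$&118&$1/2$\\
$1,1,3$&$(-q;q)_\infty Q_{3,7}$&82&$1/2$&$1,1,2$&$(-q;q^2)_\infty Q_{5,14}$&119&$1/2$\\\hline
$0,2,0$&$J_{6,14}$&61&$1/4$&$0,2,0$&$J^*_{3,7}$&33&$0$\\
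$1,2,2$&$J_{4,14}$&60&$0$&$0,2,2$&$J^*_{2,7}$&32&$1/2$\\
$1,2,4$&$J_{2,14}$&59&$1/2$&$1,2,2$&$J^*_{1,7}$&31&$1/4$\\\hline
$0,3,-1$&$J_{4,10}$&46&$0$&$0,3,0$&$J^*_{2,5}$&19&$0$\\
$1,3,1$&$J_{4,10}$&62&$-1/2$&$0,3,-2$&$J^*_{1,5}$&15&$-1/2$\\
$1,3,3$&$J_{2,10}$&63&$0$&&&&\\\hline
\end{tabular}
\end{table}

Since $(q;q)_{2j+\delta}=(q^2;q^2)_j(q;q^2)_{j+\delta}$, we have, term by term,
\begin{align}\label{W}
\sum_j\frac{q^{gj^2+hj}(-q^{2j+\delta+\lambda+1};q^2)_\infty}{(q;q)_{2j+\delta}}=
\begin{cases}(-q;q^2)_\infty\,U_\delta(g,h;q^2),&\lambda=\delta,\\(-q^2;q^2)_\infty\,V_\delta(g,h;q),&\lambda\ne\delta.\end{cases}
\end{align}

\section{Matrices with negative determinant}\label{sec-negative}

\subsection{The case $(\alpha/2,1,0)$}
\begin{theorem}
We have $F_{0*}(\frac\alpha2,1)=q^{-\alpha/4}F_{1*}(0,1)=\oJ_{2\alpha,8\alpha}/J_1$ for all $\alpha>0$. For $\alpha=\frac12$, $1$ and $2$, respectively, we also have
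\[
F_{0*}(-\tfrac14,2)=\frac2{J_1},\qquad F_{\epsilon*}(0,2)=\frac{q^{\epsilon/4}}{J_1},\qquad F_{*\delta}(\tfrac12,1)=\frac{\theta_\delta}{J_1}.
\]
\end{theorem}
\begin{proof}
Let $E(m)=\frac\alpha4m^2+dm$. Summation over $n$ by \eqref{euler} gives
\[
J_1F_{\epsilon*}(d,1)=\sum_{m\equiv\epsilon}q^{E(m)},\qquad J_1F_{\epsilon*}(d,2)=\sum_{m\equiv\epsilon}\big(q^{E(m)}-q^{E(m)+m+1}\big).
\]
The first assertion follows from $\sum_iq^{\alpha i(i+1)}=\oJ_{2\alpha,8\alpha}$. The next two sums telescope, because $E(m)+m+1$ equals $E(m+4)$ and $E(m+2)$, respectively. In the last case, summation over $m$ leaves $(-q;q)_\infty\sum_{n\equiv\delta}q^n/(q^2;q^2)_n$, which is $\theta_\delta/J_1$ by \eqref{euler} and \eqref{theta}.
\end{proof}

\subsection{The case $(0,1/2,0)$}\label{sub-SW}
\begin{lemma}\label{lem-exchange}
If $\sum_i|w_i|<\infty$, then
\[
\sum_i\sum_{n\equiv\delta}\frac{w_i\,q^{(i+\epsilon+\frac12)n}}{(q;q)_{2i+\epsilon}(q;q)_n}
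=\frac1{(q;q^2)_\infty}\sum_{n\equiv\delta}\frac{q^{\frac12n^2+\epsilon n}}{(q;q)_n}\sum_i\frac{w_i\,q^{in}}{(q^2;q^2)_i}.
\]
\end{lemma}
\begin{proof}
We have $1/(z;q)_\infty=(-z;q)_\infty/(z^2;q^2)_\infty$, and the last denominator is even in $z$. Taking even or odd parts in \eqref{euler} therefore gives
\begin{align}\label{exchange}
\sum_{n\equiv\delta}\frac{z^n}{(q;q)_n}=\frac1{(z^2;q^2)_\infty}\sum_{n\equiv\delta}\frac{q^{\binom n2}z^n}{(q;q)_n}.
\end{align}
Put $z=q^{i+\epsilon+1/2}$, multiply by $w_i/(q;q)_{2i+\epsilon}$, apply \eqref{complete}, and sum over $i$.
\end{proof}

Identity \eqref{exchange} is a form of the classical relation between the two kinds of $q$-sine and $q$-cosine (cf.\ \cite[Exercise 1.14]{GR}).

\begin{proof}[Proof of Theorem \ref{thm-SW}]
Take $w_i=q^i$, $\delta=0$ and $n=2j$ in Lemma \ref{lem-exchange}. By \eqref{euler} and \eqref{complete}, the sum in the theorem equals
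\[
\frac1{(q;q^2)_\infty}\sum_j\frac{q^{2j^2+2\epsilon j}}{(q;q)_{2j}(q^{2j+1};q^2)_\infty}
=\frac1{(q;q^2)_\infty^2}\sum_j\frac{q^{2j^2+2\epsilon j}}{(q^2;q^2)_j}=\frac{G_\epsilon(q^2)}{(q;q^2)_\infty^2}.
\]
Now apply \eqref{RR}.
\end{proof}

\subsection{The case $(1/2,1/2,0)$}
\begin{theorem}
Put
\[
X_p=\frac{(-q;q^2)_\infty J_{4p,28}}{J_1},\qquad Y_p=\frac{(-q^2;q^2)_\infty J^*_{p,7}}{J_1},\qquad Z_p=\frac{(t^p,t^{7-p},t^7;t^7)_\infty}{(t;t)_\infty}.
\]
We have
\begin{align*}
F_{0*}(0,\tfrac12)&=Z_3,&F_{00}(0,\tfrac12)&=X_3,&F_{01}(0,\tfrac12)&=q^{1/2}Y_1,\\
F_{0*}(\tfrac12,\tfrac12)&=Z_2,&F_{00}(\tfrac12,\tfrac12)&=Y_3,&F_{01}(\tfrac12,\tfrac12)&=q^{1/2}X_2,\\
F_{1*}(0,1)&=q^{1/4}Z_1,&F_{10}(0,1)&=q^{1/4}Y_2,&F_{11}(0,1)&=q^{7/4}X_1.
\end{align*}
\end{theorem}
\begin{proof}
Let $(\epsilon,\lambda)=(0,0),(0,1),(1,1)$ in the three rows. With $m=2i+\epsilon$, the exponent in \eqref{F-defn} is $\frac\epsilon4+i^2+\lambda i+(i+\epsilon+\frac12)n$. Summation over all $n$ gives $F_{\epsilon*}=q^{\epsilon/4}V_\epsilon(2,2\lambda;-t)/(t;q)_\infty$. Lemma \ref{lem-exchange} with $w_i=q^{i^2+\lambda i}$, followed by \eqref{euler}, gives
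\[
F_{\epsilon\delta}=\frac{q^{\epsilon/4}}{(q;q^2)_\infty}\sum_{n\equiv\delta}\frac{q^{\frac12n^2+\epsilon n}(-q^{n+\lambda+1};q^2)_\infty}{(q;q)_n}.
\]
The last sum is $q^{\delta/2+\epsilon\delta}$ times \eqref{W} with $(g,h)=(2,2\delta+2\epsilon)$. All nine products can now be read from Table \ref{tab}.
\end{proof}

\subsection{The case $(0,1,0)$}\label{sub-010}
\begin{proof}[Proof of Theorem \ref{thm-010}]
By \eqref{euler}, \eqref{binomial}, \eqref{factor} and \eqref{jacobi},
\begin{align}\label{010-full}
\sum_{m,n}\frac{q^{2mn+m+n}}{(q^2;q^2)_m(q^2;q^2)_n}
=\frac1{(q;q^2)_\infty}\sum_m\frac{(q;q^2)_mq^m}{(q^2;q^2)_m}
=\frac{J_2}{(q;q^2)_\infty^2}=\frac{\sum_kq^{k^2}}{(q^2;q^4)_\infty^2}.
\end{align}
Let $S(q)$ be the sum in the theorem. The odd powers of $q$ on the left come from odd $m+n$, so by symmetry they add up to $2qS(q^2)$. On the right, $\sum_{k\equiv1}q^{k^2}=2q\oJ_{8,32}=2qJ_{16}/(q^8;q^{16})_\infty$. Comparing odd parts proves the theorem.
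\end{proof}

\section{Matrices with zero determinant}\label{sec-zero}

\subsection{The case $(1,1,1)$}
\begin{theorem}
With $p$ as in \eqref{mod20}, we have $F_{\epsilon*}(\lambda,\frac12)=q^{\epsilon(\lambda+1/2)}Q_{2p,20}/J_1$.
\end{theorem}
\begin{proof}
Summation over $n$ leaves $(-q;q)_\infty\sum_{m\equiv\epsilon}q^{m^2/2+\lambda m}/(q^2;q^2)_m$. Apply \eqref{mod20} with $q^2$ in place of $q$.
\end{proof}

\subsection{The case $(1/2,1/2,1/2)$}
Two identities for this matrix are contained in Theorem \ref{thm-alpha}. The other eight are as follows.
\begin{theorem}
We have
\begin{gather}
F_{\delta\delta}(0,0)=q^{1/4}F_{1-\delta,\delta}(-\tfrac12,\tfrac12)=(-q;q^2)_\infty^2\,\theta_\delta/J_2,\label{half-1}\\
(F_{00},F_{10},F_{11},F_{01})(0,\tfrac12)=\frac1{J_1}\big(\oJ_{7,16},\ q^{1/4}\oJ_{5,16},\ q^{3/2}\oJ_{1,16},\ q^{3/4}\oJ_{3,16}\big).\label{half-2}
\end{gather}
\end{theorem}
\begin{proof}
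Let $(d,e)=(-\frac\epsilon2,\frac\epsilon2)$, and consider the terms with $m+n=2s+\epsilon$, multiplied by $q^{\epsilon/4}$. Their exponent is
\[
\tfrac14(m-n-\epsilon)^2+mn=s^2+\epsilon n.
\]
By the first form and \eqref{durfee}, their sum is $\oJ_{1,2}/J_1=(-q;q^2)_\infty^2/(q;q^2)_\infty$. Next insert the sign $(-1)^n$. Since $1/(z,-zq^\epsilon;q)_\infty=(1+z)^\epsilon/(z^2;q^2)_\infty$, the second form shows that the sum becomes $\sum_sq^{s^2}/(q^2;q^2)_s=(-q;q^2)_\infty$. The terms with $n\equiv\delta$ thus contribute
\[
\frac{(-q;q^2)_\infty^2}{2}\Big(\frac1{(q;q^2)_\infty}+\frac{(-1)^\delta}{(-q;q^2)_\infty}\Big),
\]
and \eqref{theta} gives \eqref{half-1}.

Now put $x=q^{1/4}$. From $1/(z,zt;q)_\infty=1/(z;t)_\infty$, \eqref{euler} and \eqref{theta} we get
\[
\sum_{m,n}\frac{x^{(m+n)^2+2n}}{(q;q)_m(q;q)_n}=\sum_N\frac{x^{N^2}}{(x^2;x^2)_N}=(-x;x^2)_\infty=\frac1{J_1}\sum_kx^{2k^2-k}.
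\]
Modulo $4$, the exponent of $x$ is $0,1,2,3$ on the four cosets in \eqref{half-2}, while $2k^2-k\equiv k\pmod4$. Separating the residue classes and using \eqref{jacobi} proves \eqref{half-2}.
\end{proof}

\section{Matrices with positive determinant}\label{sec-positive}
In the first two subsections we use the following evaluations, valid for integers $i\ge0$:
\begin{equation}\label{shift}
\begin{gathered}
(q^{-i};q)_\infty=0,\qquad(-q^{-i};q)_\infty=2q^{-\binom{i+1}2}(-q;q)_i(-q;q)_\infty,\\
(-tq^{-i};q)_\infty=t^{-i^2}(-t;q)_i(-t;q)_\infty.
\end{gathered}
\end{equation}

\subsection{The cases $(1/2,-1/2,1)$, $(3/4,-1/2,1)$ and $(1,-1/2,1)$}
\begin{theorem}\label{thm-three}
Let $g\in\{1,2,3\}$ and $a=(g+1)/4$. For $M(a,-\frac12,1)$ we have
\begin{align*}
F_{\epsilon\delta}(d,\tfrac{\epsilon-1}2)=\tfrac12F_{\epsilon*}(d,\tfrac{\epsilon-1}2)&=q^{\epsilon(a/2+d)}(-q;q)_\infty\,U_\epsilon\big(g,(g+1)\epsilon+4d-1;q\big),\\
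F_{\epsilon*}(d,-\tfrac\epsilon2)&=q^{\epsilon(a/2+d-1/2)}(-t;q)_\infty\,V_\epsilon\big(g,(g-1)\epsilon+4d;t\big).
\end{align*}
For the values of $\epsilon,g,d$ in Table \ref{tab}, the series $U_\epsilon$ and $V_\epsilon$ are given by the products shown there.
\end{theorem}
\begin{proof}
Put $m=2i+\epsilon$. With a sign $(\pm1)^n$ inserted, the sum over $n$ is $(\mp q^{e+(1-m)/2};q)_\infty$. This is $(\mp q^{-i};q)_\infty$ in the first line and $(\mp tq^{-i-\epsilon};q)_\infty$ in the second. Apply \eqref{shift}.
\end{proof}

For $a=1$, symmetry also gives
\[
F_{00}(0,0)=F_{0*}(0,0)-F_{10}(0,0),\qquad F_{01}(-\tfrac12,0)=F_{0*}(-\tfrac12,0)-F_{00}(0,-\tfrac12).
\]
Each right side is a difference of two products of weight zero with the same $C$, namely $-\frac1{20}$ and $\frac1{20}$, respectively. So these two sums are modular too, as stated in \cite{WZ}.

\subsection{The case $(1,-1,2)$}
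\begin{theorem}
We have $F_{\epsilon*}(-\frac12-\lambda,1+\lambda)=q^{-\lambda}(-q;q)_\infty^2(-q^{2-\lambda};q^2)_\infty$.
\end{theorem}
\begin{proof}
With a sign $(\pm1)^m$, the sum over $m$ is $(\mp q^{-n-\lambda};q)_\infty$. By \eqref{shift}, either parity of $m$ contributes $q^{-\lambda}(-q;q)_\infty\sum_nq^{\binom{n+1}2}(-q;q)_{n+\lambda}/(q;q)_n$. Apply \eqref{lebesgue} with $z=q^{1+\lambda}$.
\end{proof}

\subsection{The case $(3/2,1,2)$}
\begin{theorem}
We have
\begin{align*}
F_{0*}(-\tfrac12,0)&=Q_{3,14}/J_1,&F_{1*}(-\tfrac12,0)&=q^{1/4}Q_{4,14}/J_1,\\
F_{0*}(0,0)&=Q_{2,14}/J_1,&F_{1*}(0,0)&=q^{3/4}Q_{5,14}/J_1,\\
F_{0*}(\tfrac12,1)&=Q_{1,14}/J_1,&F_{1*}(\tfrac12,1)&=q^{5/4}Q_{6,14}/J_1.
\end{align*}
\end{theorem}
\begin{proof}
Put $\mu=e-2d\in\{0,1\}$ and $N=m+2n$. The exponent is $\frac14N^2+\frac e2N+\binom m2+\frac{1-\mu}2m$, and the parity condition is $N\equiv\epsilon$. By \eqref{factor},
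\[
\frac{(-zt^{1-\mu};q)_\infty}{(z^2;q)_\infty}=\frac1{(zt^{1-\mu};q)_\infty(z^2q^\mu;q^2)_\infty}.
\]
Comparing coefficients of $z^N$, we may replace $q^{\binom m2}/(q;q)_n$ by $q^{\mu n}/(q^2;q^2)_n$ in the double sum. Summation over $n$ then gives
\[
F_{\epsilon*}(d,e)=\sum_{m\equiv\epsilon}\frac{q^{\frac14m^2+(d+\frac12)m}(-q^{m+e+\mu+1};q^2)_\infty}{(q;q)_m}.
\]
This is $q^{\epsilon(d+3/4)}$ times \eqref{W} with $(\delta,\lambda,g,h)=(\epsilon,e+\mu,1,\epsilon+2d+1)$, and Table \ref{tab} applies.
\end{proof}
The transformation used here is due to Wang \cite[Theorem 3.8]{Wang}, who obtained it by an integral method.

\subsection{The case $(2,1,1)$}
\begin{theorem}
We have
\begin{gather*}
F_{\epsilon*}(-1,\tfrac12)=J_4/J_1,\qquad F_{\delta*}(0,\tfrac12)=F_{*\delta}(0,\tfrac12)=(-q;q)_\infty\theta_\delta/J_4,\\
F_{*0}(\lambda,\lambda)=Q_{3-2\lambda,16}/J_1,\qquad F_{*1}(\lambda,\lambda)=q^{\lambda+1/2}Q_{5+2\lambda,16}/J_1.
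\end{gather*}
\end{theorem}
\begin{proof}
Summing over $n$ and then over $m$ gives
\[
F_{\epsilon*}(d,\tfrac12)=\tfrac12(-q;q)_\infty\big((-q^{1+d};q^2)_\infty+(-1)^\epsilon(q^{1+d};q^2)_\infty\big).
\]
Together with \eqref{theta}, this evaluates the sums with a condition on $m$.

With $N=m+n$, the exponent is $\frac12N^2+eN+\binom m2+(d-e+\frac12)m$, so \eqref{binomial} applies on each line $m+n=N$. Let $(d,e)=(0,\frac12)$. Since $(1;q)_N=0$ for $N\ge1$, even and odd $m$ contribute equally on these lines. Hence the condition $n\equiv\delta$ may be replaced by $m\equiv\delta$, which is trivially allowed for $N=0$ as well.

Finally let $d=e=\lambda$ and $p=1+2\lambda$. By \eqref{binomial}, \eqref{GG}, \eqref{factor} and \eqref{jacobi},
\[
F_{**}=\sum_N\frac{t^{N^2+2\lambda N}(-t;q)_N}{(q;q)_N}=\frac1{(t^p,t^4,t^{8-p};t^8)_\infty}=\frac{(q^{4-p},q^{4+p};q^8)_\infty}{J_1}\sum_kt^{4k^2+(p-4)k}.
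\]
The exponent of $t$ in $F_{**}$ has the parity of $n$, and the last sum is $\oJ_{4+p,16}+t^p\oJ_{4-p,16}$. It remains to note that $(q^h,q^{8-h};q^8)_\infty\oJ_{8-h,16}=Q_{h,16}$ by \eqref{factor}.
\end{proof}
The product for the full sum $F_{**}(\lambda,\lambda)$ is known; see \cite{Uncu} and \cite[Theorem 3.2]{Wang}.

\subsection{The case $(\alpha,1-\alpha,\alpha)$}
As in \cite{WZ}, we allow every $\alpha>0$, although the determinant is positive only for $\alpha>\frac12$.
\begin{theorem}\label{thm-alpha}
We have
\begin{align}\label{alpha-1}
F_{10}(0,0)=q^{\alpha/2}\oJ_{4\alpha,16\alpha}/J_1,\qquad F_{10}(-\tfrac12,-\tfrac12)=q^{(\alpha-1)/2}\oJ_{1,4\alpha}/J_1.
\end{align}
For $\alpha=\frac34$ we also have
\begin{align}\label{alpha-2}
F_{\delta\delta}(-\tfrac14,\tfrac14)=q^{1/8}F_{1-\delta,\delta}(-\tfrac12,\tfrac12)=q^\delta\oJ_{5-4\delta,12}/J_1.
\end{align}
\end{theorem}
\begin{proof}
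The quadratic form is $\frac\alpha2k^2+mn$, where $k=m-n$. When $d=e$, symmetry shows that $F_{10}$ is half of the sum over odd $k$. By \eqref{durfee},
\[
J_1F_{10}(0,0)=\frac12\sum_{k\equiv1}q^{\alpha k^2/2},\qquad J_1F_{10}(-\tfrac12,-\tfrac12)=\sum_{k\equiv1}q^{(\alpha k^2-k)/2},
\]
and \eqref{jacobi} gives \eqref{alpha-1}.

For \eqref{alpha-2}, let $e=-d=(1+\epsilon)/4$. We must sum the terms with $m+n\equiv\epsilon$ and $n\equiv\delta$. On the line $m+n=2s+\epsilon$, the exponent is $\binom n2+(1-s)n$ plus a constant. By \eqref{binomial}, the sum along this line with the sign $(-1)^n$ is a multiple of $(q^{1-s};q)_{2s+\epsilon}$, which vanishes for $s\ge1$. So for every $s\ge0$ we may replace the condition $n\equiv\delta$ by $n\equiv\delta+s$. Since $k=2(s-n)+\epsilon$, the new conditions say exactly that $k\equiv2\delta+\epsilon\pmod4$. By \eqref{durfee}, the required sum is
\[
\frac1{J_1}\sum_{k\equiv2\delta+\epsilon\ (\mathrm{mod}\ 4)}q^{\frac38k^2-\frac{1+\epsilon}4k}=\frac{q^{\delta-\epsilon/8}\,\oJ_{5-4\delta,12}}{J_1}.\qedhere
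\]
\end{proof}
The use of Durfee rectangles for the full sum goes back to Zagier \cite{Zagier}, and the second identity in \eqref{durfee} is equivalent to \cite[Theorem 3.6]{CW}. The vanishing sum also occurs in \cite{WZ}, as a step in the construction of Bailey pairs.

\subsection{The case $(3/4,-1/4,3/4)$}\label{sub-last}
\begin{proof}[Proof of Theorem \ref{thm-last}]
Let $S_1(q),\dots,S_4(q)$ be the left sides of \eqref{S1}--\eqref{S4}, and put
\[
T_\epsilon:=\sum_sq^{s-s^2}\sum_{m+n=2s+\epsilon}\frac{q^{m^2-m+n^2}}{(q^2;q^2)_m(q^2;q^2)_n}.
\]
Separating even and odd $n$ gives $T_0=S_1(q^2)+qS_2(q^2)$ and $T_1=S_3(q^2)+qS_4(q^2)$. Applying \eqref{split}, \eqref{complete}, \eqref{euler} and \eqref{gauss} in turn, we find
\begin{align*}
T_\epsilon&=\sum_s\frac{q^{s^2+2\epsilon s}}{(q;q)_{2s+\epsilon}}
=\frac1{(q;q^2)_\infty}\sum_s\frac{q^{s^2+2\epsilon s}(q^{2s+2\epsilon+1};q^2)_\infty}{(q^2;q^2)_s}\\
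&=\frac1{(q;q^2)_\infty}\sum_{r,s}\frac{(-1)^rq^{(r+s)^2+2\epsilon(r+s)}}{(q^2;q^2)_r(q^2;q^2)_s}
=\frac{G_\epsilon(q^4)}{(q;q^2)_\infty}.
\end{align*}
By \eqref{theta}, this is $G_\epsilon(q^4)(\oJ_{6,16}+q\oJ_{2,16})/J_2$. Comparing even and odd parts and using \eqref{RR} gives all four identities.
\end{proof}
The first step, \eqref{split}, is also the starting point in \cite{WZ}, and a generalization of it appears in \cite{VZ}. The relation between the resulting single sum and $G_\epsilon(q^4)$, reproved in the last three steps, is due to Rogers \cite{Rogers}. See \cite{CY} for a similar use of \eqref{gauss}.

All fourteen families have now been treated, and Theorem \ref{thm-main} is proved.

\section{Concluding Remarks}\label{sec-remarks}
To recover the identities as printed in \cite{WZ}, substitute $m=2i+u$ or $n=2j+v$ for each restricted index in \eqref{F-defn} and cancel the constant power of $q$. Where the product sides look different, they agree by \eqref{factor}. The results for $M(c,b,a)$ follow by exchanging $m$ and $n$.

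A few entries in the tables of \cite{WZ} differ from the identities on which they rest, and we have followed the identities. For example, the case $\epsilon=1$ of Theorem \ref{thm-SW} has $(d,e)=(\frac12,1)$ rather than $(0,1)$.

One statement needs a qualification. The introduction of \cite{WZ} asserts modularity for $M(0,1,0)$ on all four cosets, whereas Theorem \ref{thm-010} concerns only $F_{10}$ and $F_{01}$, as in the formulation of \cite{SW}. With the sign $(-1)^n$ inserted, the computation \eqref{010-full} gives $1/(q^2;q^4)_\infty^2$. Taking even parts, we obtain for the other two cosets
\[
F_{\delta\delta}(\tfrac12,\tfrac12)=\frac{(-1)^\delta+\sum_kq^{2k^2}}{2(q;q^2)_\infty^2}.
\]
After multiplication by $q^{1/12}$, this is a sum of two nonzero modular forms, of weights $0$ and $\frac12$. So the assertion holds for these cosets provided that mixed weights are allowed.

\end{document}
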